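\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\W}{\mathcal{W}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\widetilde{O}}

\title{Robust Bichromatic Classification using Many Lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an approximation scheme for classifying $n$ red and blue points in the
plane by a polygon with any prescribed number of edges, in the presence of
outliers. Given an integer $m$ and $N$ candidate lines, it computes a simple
polygon with at most $(1+\eps)m$ edges that misclassifies no more points than
the best simple $m$-gon with edges on those lines. The running time is
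$n^{O(1)}N^{\tO(\sqrt{\log N}/\eps^2)}$, where $\tO$ hides factors polynomial
in $\log\log N$ and $\log(1/\eps)$. The scheme rests on a partition theorem for
non-crossing segments of arbitrary directions. The same theorem gives a
$(1-\eps)$-approximation for maximum independent set of $n$ segments in
$n^{\tO(\sqrt{\log n}/\eps^2)}$ time, also with weights if no two segments are
collinear. This improves on the $n^{\mathrm{poly}(\log n,1/\eps)}$ bound of
Adamaszek, Har-Peled, and Wiese.
\end{abstract}

\section{Introduction}

We are given $n$ points in the plane, forming a red set $R$ and a blue set $B$,
and an integer $m\ge3$. We want a simple polygon $\W_B$ with at most $m$ edges
that tells the two colors apart as well as possible. An \emph{outlier} is a red
point inside $\W_B$ or a blue point outside it. Every point has a non-negative
penalty, and the \emph{loss} of $\W_B$ is the total penalty of its outliers.
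Unit penalties count all outliers. Large penalties on one color give the
versions in which only red or only blue outliers are allowed.

We compare our polygon with the polygons whose edges lie on a given set $\LL$
of $N$ lines, none of which contains an input point. For example, $\LL$ may
consist of slight perturbations of all lines through two input points, or
through two points of a grid of polynomial size. In both cases $N=n^{O(1)}$.

\subparagraph{Motivation and related work.}
The number of edges controls how expressive a piecewise linear classifier is,
and the number of outliers how well it fits the data. Exact algorithms are
available when there are very few edges. Chan~\cite{chan} finds the best single
line in $O((n+k^2)\log n)$ time, where $k$ is the number of outliers. Hurtado
et al.~\cite{hurtado} study perfect separation by two lines. Glazenburg et
al.~\cite{glazenburg} minimize the number of outliers of strips, wedges, and
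double wedges, and Nuntasombat et al.~\cite{nuntasombat} consider the analogous
problems in three dimensions. The wider aim stated in~\cite{glazenburg} is to
compute robust non-linear separators with provable guarantees. We pursue this
aim with the number of edges as part of the input.

Finding a separating polygon with the fewest edges is NP-hard even without
outliers~\cite{fekete}. A logarithmic approximation is possible in polynomial
time~\cite{agarwal,mitchell}. For the related problem of surface approximation,
Bandyapadhyay et al.~\cite{bandyapadhyay} obtain a constant factor in
quasi-polynomial time.

The general tool for $(1+\eps)$-approximations of this kind is the recursion of
Adamaszek, Har-Peled, and Wiese~\cite{adamaszek}, developed for independent
sets of segments and polygons (see~\cite{carving} for recent work on segments).
It guesses a balanced cut that crosses an $\eps/\log m$ fraction of the optimal
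solution. Such a cut may need $\Omega(\log m/\eps)$ sides, and each side is one
of $N^{O(1)}$ candidates, so the method gives a logarithmic exponent at best.
Chuzhoy and Ene~\cite{chuzhoy} overcame this for unweighted axis-parallel
rectangles. They lowered the exponent to $O(\sqrt{\log n}/\eps^3)$ and then to
$O((\log\log n/\eps)^4)$, by aligning cuts with coarse grids obtained from
approximate solutions. They left weights and more general shapes open.

\begin{table}[tb]
\centering
\caption{Earlier and new bounds. For polygons, the ratio refers to the number
of edges.}
\label{tab:results}
\smallskip
\begin{tabular}{llll}
\toprule
problem & ratio & time & \\
\midrule
polygon, no outliers & $O(\log n)$ & $n^{O(1)}$ & \cite{agarwal,mitchell}\\
polygon on $N$ lines, optimal loss & $1+\eps$ &
  $n^{O(1)}N^{\tO(\sqrt{\log N}/\eps^2)}$ & \S\ref{sec:polygon}\\
\midrule
independent set of segments & $1-\eps$ & $n^{\mathrm{poly}(\log n,1/\eps)}$ &
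  \cite{adamaszek}\\
 & $1-\eps$ & $n^{\tO(\sqrt{\log n}/\eps^2)}$ & \S\ref{sec:mis}\\
\bottomrule
\end{tabular}
\end{table}

\subparagraph{Results.}
We go below the logarithmic exponent for segments of arbitrary directions; see
Table~\ref{tab:results}. Our main technical result is
Theorem~\ref{thm:partition}. It constructs a single family of
$N^{\tO(\sqrt{\log N}/\eps)}$ cells such that every polygon on $\LL$ can be
taken apart recursively within this family, breaking only an $O(\eps)$ fraction
of its edges. Both algorithms then follow by dynamic programming. They are
deterministic and assume no bound on coordinates, lengths, or directions. They
do not run in polynomial time, and whether that is achievable remains open.

Our cuts still have about $\log N$ sides. Like Chuzhoy and Ene, we describe a
few objects exactly and the rest relative to them, but we use no grid. For each
segment of the unknown solution we keep a list of the candidates that agree
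with the hints given so far. If a list contains many good substitutes for its
segment, one of them can be named with few bits. If not, a new hint shrinks the
list substantially, and a list can shrink by only $O(\log N)$ bits in total. The
difficulty is that hints accumulate. We therefore attach each hint to a
vertical segment, its \emph{gate}, and make the cuts avoid most gates. This
separates the hints along with the solution. Each cut then needs about
$\sqrt{\log N}$ hints, and about $\sqrt{\log N}$ further bits per side.

\subparagraph{Outline.}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:balanced} proves a
separator lemma and uses it to handle small instances.
Section~\ref{sec:short} constructs one cut with a short description, and
Section~\ref{sec:hierarchy} combines such cuts into a hierarchy.
Section~\ref{sec:polygon} derives the algorithms, and
Section~\ref{sec:conclusion} lists open problems.

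\section{Preliminaries}
\label{sec:prelim}

We work in the real RAM, with $0<\eps<1/2$. After a shear, no line of $\LL$ is
vertical, and the input points and the vertices of the arrangement of $\LL$
have distinct abscissas. Let $\Omega$ be an open axis-parallel box containing
all of them, so tall that no line of $\LL$ meets its top or bottom. Let $X$
consist of the abscissas of the vertices and of the two vertical sides of
$\Omega$. We add the lines through the top and bottom of $\Omega$ to $\LL$.

A set $S$ of segments in $\Omega$ is \emph{admissible} if each segment joins
two vertices along a line of $\LL$, the segments meet only in common endpoints,
and no point lies on three of them. Thus $|S|\le|X|$. Until
Section~\ref{sec:polygon}, we fix an admissible set $S$ of $m$ segments.

\subparagraph{Cells and fragments.}
A \emph{side} is a closed segment that is vertical or lies on a line of $\LL$,
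and whose endpoints lie on lines of $\LL$ and have abscissas in $X$. A
\emph{cell} is an open subset of $\Omega$ whose boundary is a union of sides.
It may be disconnected and have holes or slits. Its boundary is a plane graph,
whose vertices are its \emph{corners}. We \emph{split} a cell $C$ along a set
$\Gamma$ of sides by distributing the components of $C\setminus\bigcup\Gamma$
over two or more children. A \emph{cut} is a set $\Gamma$ of sides with a
two-coloring of the components of $\Omega\setminus\bigcup\Gamma$. It splits a
cell into two children by color.

The \emph{fragments} of $C$ are the components of the intersections of $C$ with
the relative interiors of the segments of $S$. They are disjoint open segments.
The \emph{price} of a split is the number of pairs of a side $\gamma\in\Gamma$
and a fragment $f$ such that $\gamma$ meets the closure of $f$ in a point of
$C$. A split of price $\chi$ creates at most $2\chi$ new fragments and raises
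the total number of fragments by at most $\chi$. A segment of $S$ that never
contributes to a price stays inside a single cell. A vertical side contributes
at most the number of fragments it meets plus two, since it contains at most
one endpoint of $S$.

\subparagraph{Notation.}
Let $h=O(\log N)$ be an integer with $2^h\ge\max\{|X|,|\LL|\}$, and put
\[
 \lambda=h/\eps,\qquad b=\lceil\sqrt h\,\rceil,\qquad
 K=\lceil b\,\eps^{-1}\log^c\lambda\rceil,\qquad
 r=\lceil\eps^{-2}\log^4\lambda\rceil .
\]
The constant $c$ is chosen last. By increasing $h$, we may assume that
$\lambda$ exceeds any constant depending on $c$. The notation $o(\cdot)$ refers
to $\lambda\to\infty$, and $\tO(\cdot)$ hides powers of $\log\lambda$. These
powers do not depend on $c$, except in the final running times. An object is
\emph{described by $t$ bits} if a fixed polynomial-time decoder, which knows
$\LL$, $X$, and $\eps$ but not $S$, outputs it on some string of length at
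most~$t$.

\subparagraph{Nets.}
We use the net theorem of Haussler and Welzl~\cite{haussler} in the following
form. Draw $s$ segments at random from a set of $\mu$ open segments. With
probability at least $3/4$, every open trapezoid and every open vertical
segment that avoids the sample meets $O(\mu\log s/s)$ of the segments. We call
such a sample a \emph{net}.

\section{Properties of a balanced cut}
\label{sec:balanced}

Let $T$ be a set of disjoint, non-vertical, closed segments in $\Omega$ whose
endpoints have distinct abscissas. A \emph{wall} of a segment extends from one
of its endpoints, upward or downward, to the next segment or to
$\partial\Omega$. The segments and their walls divide $\Omega$ into trapezoids.
We need a separator that pays for each segment only once, however many
trapezoids lie along it. The proof adapts the random great circle of Miller et
al.~\cite{miller}; separator bounds in terms of squared costs also appear
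in~\cite{djidjev}.

\begin{lemma}
\label{lem:separator}
There is a constant $\eta>0$ with the following property. Give each $p\in T$ a
cost $c_p\ge0$, and give the trapezoids weights of at most $\eta$ that sum
to~$1$. Then there are a union $Q$ of trapezoids of weight between $1/5$ and
$4/5$, and a set $T'\subseteq T$, such that $\partial Q$ lies on
$\partial\Omega$, the segments of $T'$, and their walls, and
\[
 |T'|=O\bigl(\sqrt{|T|}\bigr),\qquad
 \sum_{p\in T'}c_p=O\Bigl(\bigl(\textstyle\sum_{p\in T}c_p^2\bigr)^{1/2}\Bigr).
\]
\end{lemma}

\begin{proof}
Form a graph on the segments and trapezoids. Join each trapezoid to the at most
four segments that touch it, and to the trapezoids with which it shares a wall.
This graph is planar. By Koebe's theorem it is the tangency graph of
interior-disjoint caps on the unit sphere.

Place the weight of each trapezoid at a point inside its cap. By the
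centerpoint theorem, there is a point such that every closed halfspace
containing it has weight at least $1/4$. This point lies in the open ball,
since $\eta<1/4$. Move it to the center by a projective map that preserves the
ball, and hence maps caps to caps. Now every open hemisphere has weight at
most $3/4$.

Choose a uniformly random open hemisphere. Let $Q$ consist of the trapezoids
whose caps lie in it. Put $p$ in $T'$ if the bounding circle meets the cap of
$p$ or the cap of a neighbor of $p$. Suppose a trapezoid of $Q$ borders one
outside $Q$, across $p$ or across a wall of $p$. Both are neighbors of $p$, so
the three caps have a connected union, which must meet the circle. Hence
$p\in T'$.

The angular radii $\rho_v$ of the caps satisfy $\sum_v\rho_v^2=O(1)$, by area.
Let $\hat\rho_p$ be the largest radius among $p$ and its neighbors. A trapezoid
is a neighbor of at most four segments, so $\sum_p\hat\rho_p^2=O(1)$. The caps
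of $p$ and its neighbors lie in a cap of radius $3\hat\rho_p$, so
$\Pr[p\in T']\le3\hat\rho_p$. By the Cauchy--Schwarz inequality, both claimed
bounds hold in expectation. Likewise, the trapezoids whose caps meet the circle
have expected weight $O(\sqrt\eta)$. For small $\eta$, Markov's inequality
gives a hemisphere for which both bounds hold and this weight is at most
$1/20$. Then $Q$ has weight between $1/4-1/20$ and $3/4$.
\end{proof}

We apply the lemma to segments on lines of $\LL$, with endpoint abscissas in
$X$, after shortening them by distinct infinitesimal amounts. In the limit, $Q$
gives a cut with $O(|T'|)$ sides. Sides that collapse onto each other are kept,
which is why cells may have slits. Once the lines and endpoint abscissas of
$T'$ are known, the cut is described by $O(|T'|\log(|T'|+1))$ further bits.

To balance a set of objects, each a non-vertical segment, we pick a point on
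each object with abscissa outside $X$, and assign the object to a trapezoid
whose closure contains that point.

\subsection{Simple cuts for small cells}

The \emph{size} of a cell is the number of its fragments plus the number of its
non-vertical boundary edges inside $\Omega$. The \emph{new vertices} of a split
are the endpoints of its sides and the points where these sides cross boundary
edges of the cell. For small cells the recursion of~\cite{adamaszek} suffices.

\begin{lemma}
\label{lem:small}
A cell of size $\mu\le\lambda^{O(1)}$ can be split recursively, to depth
$O(\log\lambda)$, into cells with fewer than $r$ fragments. Each cut is
described by $\tO(h/\eps)$ bits. The total price and the total number of new
vertices are $O(\eps\mu)$.
\end{lemma}

\begin{proof}
The $\mu$ objects counted by the size have disjoint interiors. If $\mu\ge r$,
apply Lemma~\ref{lem:separator} to a net of $r$ of them, balancing all $\mu$
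objects. The cut has $O(\sqrt r)$ sides, each described by $O(h)$ bits. A
non-vertical side inside $\Omega$ runs along one object, and a vertical side
meets $O(\mu\log r/r)$ objects. Put $\delta=\log r/\sqrt r=O(\eps/\log\lambda)$.
The price, the number of new vertices, and the increase in total size are all
$O(\delta\mu)$, and each child has size at most $0.9\mu$. We recurse on the
children. There are $O(\log\lambda)$ levels, each of total size $O(\mu)$.
\end{proof}

\section{Separation with a short description}
\label{sec:short}

In this section we cut a cell $C$ with $M\ge\lambda^{13}$ fragments. We group
the fragments into bundles, replace each bundle by one cheaply described
segment, and apply Lemma~\ref{lem:separator} to these segments.

\subsection{Bundles}

A \emph{scale} is a power of two between $M/\lambda^3$ and $M$. All vertical
segments in this section have their abscissa in $X$.

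\begin{lemma}
\label{lem:bundles}
For some $D=O(\log\lambda)$ and every scale $\tau$, there is a family of sets
of $\tau$ fragments, called bundles, such that:
\begin{enumerate}
\item[(i)] every fragment is in at most $2D$ bundles;
\item[(ii)] every bundle has a \emph{spine}, a vertical segment that meets all
its members and at most $3D\tau$ fragments in total;
\item[(iii)] every vertical segment that meets at least $3D\tau$ fragments
meets all members of some bundle.
\end{enumerate}
\end{lemma}

\begin{proof}
Divide $X$ into $O(M/\tau)$ consecutive groups, each of which is a single
abscissa or contains the abscissas of fewer than $\tau$ fragment endpoints.
Build a segment tree with $D$ levels on these groups. A fragment is stored at
the maximal nodes all of whose abscissas it crosses, of which there are at most
$2D$. Divide the fragments of each node, in vertical order, into blocks of
$\tau$ and a smaller remainder. The bundles are the blocks that have a spine.
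This gives (i) and (ii).

For (iii), shorten the vertical segment until it meets exactly $3D\tau$
fragments. Each of them is stored on the path to the group of its abscissa,
except for fewer than $\tau$ that have an endpoint in that group. So one node
stores at least $2\tau$ of them. These are consecutive in the order of that
node and include a whole block. The shortened segment is a spine of this block.
\end{proof}

A fragment has three \emph{coordinates}: its left abscissa, its right abscissa,
and its line. A bundle $G$ of scale $\tau$ makes one \emph{demand} for each
type of coordinate. A demand has members, and assigns to each member a
\emph{range} that contains the member's coordinate of that type.
\begin{itemize}
\item The members of the \emph{left demand} are the $\tau/4$ fragments of $G$
whose left endpoints lie farthest right. Their common range is the smallest
interval of $X$ containing these left abscissas.
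\item The \emph{right demand} is defined symmetrically.
\item The members of the \emph{line demand} are any $\tau/2$ fragments of $G$
that belong to neither of the other demands. They all extend over the open
interval $J$ from the start of the left range to the end of the right range.
Divide them, in vertical order, into $q$ equal \emph{strands}, where $q$ is the
power of two in $[\lambda^9,2\lambda^9)$. The \emph{corridor} of a strand is
the region over $J$ between its lowest and highest member, including these two.
The range of its members is the set of lines of $\LL$ that stay in the corridor
over all of $J$.
\end{itemize}
The corridors of a bundle are disjoint, and each fragment meets at most one of
them. A range is determined by at most two lines and two abscissas. So there
are $2^{O(h)}$ possible ranges, and each is described by $O(h)$ bits.

A \emph{proxy} of $G$ is an open segment whose endpoint abscissas lie in the
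left and right ranges, and whose line lies in the range of a strand. A vertical
segment that meets all members of $G$ also meets every proxy of $G$.

\begin{lemma}
\label{lem:hit}
Suppose the decoder knows a nonempty subset $U$ of $X$ or of $\LL$. If a range
contains at least a $2^{-d}$ fraction of $U$, then some element of the range is
described by $d+O(\log h)$ bits.
\end{lemma}

\begin{proof}
We may assume that $d$ is an integer of at most $h$, and we write it down. The
decoder greedily builds a hitting set for all ranges that contain a $2^{-d}$
fraction of $U$. Each step hits a $2^{-d}$ fraction of the remaining ranges, so
the set has $O(2^dh)$ elements. We give the index of one in our range.
\end{proof}

\subsection{Gates and lists}

A \emph{gate} $A$ is a closed vertical segment labeled with a range. Its
\emph{weight} $|A|$ in a cell is the number of fragments it meets. Every cell
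carries a \emph{pool} $\G_z$ of gates for each $z\in\{2b,4b,8b,\dots\}$ with
$z<2h$, and every fragment \emph{owns} some of the gates it meets. The pools of
$\Omega$ are empty. When a cell is split, each child inherits the gates that
have positive weight in it. Unchanged fragments keep the gates they own, and
new fragments own nothing.

A fragment has a \emph{list} for each type of coordinate. It consists of the
elements of $X$, or of $\LL$, that lie in the ranges of all gates of that type
that the fragment owns. It will always contain the fragment's own coordinate.
Let $H\le3hM$ be the sum of $\log_2|U|$ over all lists $U$ of all fragments.
With $\varphi(a,M)=a\ln(eM/a)$, define the potentials
\[
 \Phi=\sum_z z\Bigl(\sum_{A\in\G_z}\varphi(|A|,M)
      +\frac{b^2}{z^2}\,M\ln(1+|\G_z|)\Bigr),
 \qquad \Psi=\Phi+\kappa H .
\]
The factor $\kappa=\tO(1)$ is fixed in Lemma~\ref{lem:update}. These
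definitions apply to any cell, with $M$ its number of fragments.

Whenever a newly created cell has $\Phi>3\kappa hM$, we discard all its gates.
Afterwards $\Psi\le3\kappa hM$, so this lowers $\Psi$. Hence every new cell
satisfies
\begin{equation}
\label{eq:cap}
 \Phi\le\Psi\le6\kappa hM .
\end{equation}

\subparagraph{The update.}
Before cutting $C$, we add gates as follows. The \emph{deficit} of a member of
a demand is $\log_2(|U|/|U\cap I|)$, where $I$ is its range and $U$ is its list
of that type before the update. The \emph{class} of a demand is the least
$z\in\{b,2b,4b,\dots\}$ such that at least half of its members have deficit at
most $z$. Let $n_z$ be the sum of the scales of all demands of class $z$, taken
over the bundles of all scales.

For every $z>b$ with $n_z\ge(b/z)^2M$, we \emph{serve} all demands of class
$z$. Serving a left or right demand adds the spine of the bundle to $\G_z$,
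labeled with the range of the demand. Serving a line demand adds one gate per
strand, namely the part of the spine between the extreme members of the strand,
labeled with their range. Finally, consider any fragment that has deficit more
than $b$ in some served demand. It becomes an owner of its gate in the served
demand in which its deficit is largest. This shrinks one of its lists by a
factor of more than $2^b$, so no fragment ever owns more than $3h/b\le3b$ gates.

\begin{lemma}
\label{lem:update}
For a suitable $\kappa=\tO(1)$, the update does not increase $\Psi$. In
particular, it preserves~\eqref{eq:cap}.
\end{lemma}

\begin{proof}
Let $Y$ be the sum of $zn_z$ over the served classes. Such a class receives
$\lambda^{O(1)}$ gates. Each has weight at least $M/\lambda^{O(1)}$, and
together they have weight at most $3Dn_z$. As $(b/z)^2M\le n_z$, the potential
$\Phi$ grows by $\tO(Y)$.

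A served demand of class $z$ and scale $\tau$ has at least $\tau/8$ members
with deficit more than $z/2\ge b$. Every fragment is a member of
$O(\log^2\lambda)$ demands, and lowers $H$ by the largest of these deficits. So
$H$ drops by $\Omega(Y/\log^2\lambda)$.
\end{proof}

\begin{lemma}
\label{lem:anysplit}
If a split of price $\chi$ divides any cell $C$ into children $C_i$, then
$\sum_i\Psi(C_i)\le\Psi(C)+\tO(h\chi)$.
\end{lemma}

\begin{proof}
On $0\le a\le M$, the function $\varphi$ is concave, homogeneous of degree one,
and non-decreasing in both arguments. The numbers $M_i$ of fragments in the
children sum to at most $M+\chi$. The weights $a_i$ of a gate $A$ in the
children sum to at most $|A|$. Hence
\[
 \sum_i\varphi(a_i,M_i)\le\varphi(|A|,M+\chi)\le(1+\chi/M)\,\varphi(|A|,M).
\]
No pool grows, so the other terms of $\Phi$ also increase by a factor of at
most $1+\chi/M$. By~\eqref{eq:cap}, $\Phi$ grows by $\tO(h\chi)$ in total. The
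new fragments add at most $6h\chi$ to $H$.
\end{proof}

\subsection{Choosing the proxies}

We cannot afford to describe all gates, so after the update we select the
heaviest ones. A pool is \emph{busy} if it has more than $K\log^2\lambda$
gates. All gates of the other pools are \emph{heavy}. In a busy pool, we go
through the gates by decreasing weight and declare them heavy until the total
weight $w_z$ of the remaining gates satisfies
\begin{equation}
\label{eq:light}
 w_z\le M/\lambda^3
 \qquad\text{or}\qquad
 w_z\ge K|A|\ \text{ for every remaining gate }A .
\end{equation}
The remaining gates are \emph{light}. While the process continues, the
remaining weight is less than $KM$, and each step reduces it by a factor of at
least $1-1/K$. So a busy pool has $O(K\log\lambda)=o(|\G_z|)$ heavy gates, and
there are $\tO(K)$ heavy gates altogether.

Let $w$ be the sum of $w_z$ over the busy pools. By~\eqref{eq:cap} we have
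$w\le\Phi/b=\tO(bM)$. From now on $\tau$ is the least power of two with
\begin{equation}
\label{eq:tau}
 \tau\ge\frac{M/b^2+w}{K^2}\,\log^3\lambda .
\end{equation}
This is a scale, since $Kb\le\lambda^{3/2}$ and $\tau=\tO(bM/K^2)$. We use only
the bundles of this scale. There are at most $2DM/\tau\le2D\lambda^3$ of them.

Let $\ell(f)$ be the number of light gates that meet fragment $f$, so that
$\sum_f\ell(f)=w$. Let $\ell(G)$ be the average of $\ell$ over a bundle $G$.
Call $G$ \emph{cheap} if $\ell(G)<1/16$. Let $z(G)$ be the largest class of an
unserved demand of $G$, or $b$ if there is none. An unserved class $z>b$ has at
most $n_z/\tau<(b/z)^2M/\tau$ demands of scale $\tau$. Together with
Lemma~\ref{lem:bundles}(i), this gives
\begin{equation}
\label{eq:sums}
 \sum_G\ell(G)=O\Bigl(\frac{w\log\lambda}{\tau}\Bigr),\qquad
 \sum_G z(G)^2=O\Bigl(\frac{b^2M\log\lambda}{\tau}\Bigr).
\end{equation}
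We also fix a net $Z$ of $O(1)$ fragments such that every open trapezoid
avoiding $Z$ meets at most $\eta M/2$ fragments. By Markov's inequality we may
assume that $\sum_{f\in Z}\ell(f)=O(w/M)$.

\begin{lemma}
\label{lem:proxies}
We can choose a corridor in every bundle, and a proxy in that corridor, such
that the following holds. Call a light gate \emph{spoiled} if it has an
endpoint in a chosen corridor.
\begin{enumerate}
\item[(a)] The proxies are disjoint from each other and from $Z$, and every
chosen corridor meets at most $M/\lambda^8$ fragments.
\item[(b)] In every pool, the spoiled gates form an $o(1)$ fraction of the
light gates, both by number and by weight.
\item[(c)] The proxy of $G$ meets at most $4\ell(G)$ unspoiled light gates. In
particular, it meets none if $G$ is cheap.
\item[(d)] Given the ranges of the heavy gates, the proxy of a cheap bundle $G$
is described by $\tO(z(G))$ bits.
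\end{enumerate}
\end{lemma}

\begin{proof}
We treat the bundles one at a time. If $G$ is cheap, call a member $f$ of one
of its demands \emph{suitable} if $\ell(f)=0$ and its deficit is at most the
class of the demand. Fewer than $\tau/16$ fragments of $G$ have $\ell(f)>0$. So
every demand has a suitable member, and the line demand has at least
$3\tau/16$. If $G$ is not cheap, call a member of the line demand suitable if
$\ell(f)\le4\ell(G)$. There are at least $\tau/4$ of these. In both cases at
least $3/8$ of the strands contain a suitable member.

We exclude three kinds of corridors.
\begin{itemize}
\item Corridors that meet $Z$ or more than $M/\lambda^8$ fragments. There are
$O(\lambda^8)=o(q)$ of them.
\item Corridors that meet an earlier proxy. A proxy that meets $j$ corridors of
$G$ crosses all members of $j-2$ strands. It meets at most $M/\lambda^8$
fragments, so $j\le2+2q/\lambda^5$. Summed over all earlier proxies, this is
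$o(q)$.
\item Corridors that, for some pool, contain endpoints of more than a
$\lambda^{-4}$ fraction of the light gates, by number or by weight. The
corridors are disjoint, so there are $\tO(\lambda^4)=o(q)$ of them.
\end{itemize}
Choose a remaining corridor whose strand has a suitable member $f$. Then (a)
holds for any proxy in it, and (b) follows by summing over the at most
$2D\lambda^3$ bundles. An unspoiled light gate that meets the proxy crosses the
whole corridor, and therefore meets $f$. This gives (c).

For (d), we obtain each coordinate of the proxy from a suitable member of the
corresponding demand, using $f$ for the line. Every gate that this member meets
is heavy. If the demand was served, the member's range is thus the range of a
heavy gate. We point to it and take its first element. Otherwise, we point to
the at most $3b$ gates that the member owned before the update. This takes
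$\tO(b)$ bits and determines its list. Lemma~\ref{lem:hit} then gives an
element of the range with $z(G)+O(\log h)$ more bits.
\end{proof}

\subsection{Choosing the cut}

We measure the progress that the cut makes on the busy pools by
\[
 \Delta=\sum_{\G_z\text{ busy}}\Bigl(zw_z+\frac{b^2M}{z}\Bigr).
\]
By~\eqref{eq:cap}, $\Delta\le\Phi+bM=\tO(hM)$.

\begin{lemma}
\label{lem:main}
There is a cut with at most $\lambda^{3/2}$ sides, described by $\tO(Kh)$ bits,
that splits $C$ into children $C_1,C_2$ with at most $0.9M$ fragments each. Its
price $\chi$ satisfies
\[
 \chi=\tO\Bigl(\frac{M+\Delta}{Kb}\Bigr),\qquad
 \Psi(C_1)+\Psi(C_2)\le\Psi(C)+\tO(h\chi)-\Omega(\Delta).
\]
\end{lemma}

\begin{proof}
We first perturb the picture. Shift the light gates horizontally by distinct
infinitesimal amounts. Shorten the proxies and the fragments of $Z$ at both
ends by distinct, larger infinitesimals. Break each of them by a tiny gap just
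after every crossing with an unspoiled light gate. Choose the gaps so that
their $x$-ranges are disjoint and contain the abscissa of no gate and of no
other endpoint. Then no wall passes through a gap.

Let $T$ be the resulting set of segments. Each meets at most one unspoiled
light gate. The proxy of a cheap bundle $G$ is unbroken, and gets cost $z(G)$.
The other segments are \emph{costly} and get cost $h$. By~\eqref{eq:sums} and
Lemma~\ref{lem:proxies}(c), there are $O(1+w\log\lambda/\tau)$ costly segments.
Since $b^2=\Theta(h)$, it follows from~\eqref{eq:tau} and~\eqref{eq:sums} that
\[
 |T|=\tO\Bigl(\frac{M+w}{\tau}\Bigr),\qquad
 \sum_{p\in T}c_p^2=O\Bigl(h^2+h^2\,\frac{M/b^2+w}{\tau}\log\lambda\Bigr)
 =O\Bigl(\frac{K^2h^2}{\log^2\lambda}\Bigr).
\]
We apply Lemma~\ref{lem:separator}, balancing the fragments. This is allowed,
because a trapezoid receives at most $\eta M/2+o(M)$ of them, by the choice of
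$Z$ and Lemma~\ref{lem:proxies}(a).

\emph{Description.}
The cut has $O(\sqrt{|T|})=\tO(Kb)\le\lambda^{3/2}$ sides, and $T'$ has total
cost $O(Kh/\log\lambda)$. We write down the ranges of all heavy gates, and then
the lines and endpoint abscissas of the segments in $T'$. Costly segments are
written out in full, and the others are described by
Lemma~\ref{lem:proxies}(d). This takes $\tO(Kh)$ bits.

\emph{Price.}
No proxy crosses the interior of a wall, so by Lemma~\ref{lem:bundles}(iii) a
vertical side contributes $O(D\tau)$ to the price. A non-vertical side
contributes $O(M/\lambda^8)=O(\tau)$, by Lemma~\ref{lem:proxies}(a). Hence
\[
 \chi=\tO\bigl(\tau\sqrt{|T|}\bigr)
 =\tO\Bigl(\frac{\sqrt{(M+w)(M/b^2+w)}}{K}\Bigr)
 =\tO\Bigl(\frac{M/b+\sqrt{Mw}+w}{K}\Bigr).
\]
We have $bw\le\Delta$. Also $zw_z+b^2M/z\ge2b\sqrt{Mw_z}$ for each $z$, so
$b\sqrt{Mw}\le\Delta$. This gives the claimed bound on $\chi$. In particular
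$\chi=\tO(hM/(Kb))=o(M)$ when $c$ is large. So the numbers $M_1,M_2$ of
fragments in the children lie between $(1/5-o(1))M$ and $(4/5+o(1))M$.

\emph{Potential.}
We sharpen the estimate of Lemma~\ref{lem:anysplit} for each busy pool $\G_z$.
Consider an unspoiled light gate whose shifted copy meets no segment of $T'$.
This copy avoids $\partial Q$. So all points of the gate that are not on the
cut have the same color, and at most one child inherits the gate. The remaining
unspoiled light gates each meet a costly segment of $T'$, so there are
$O(K/\log\lambda)$ of them. There are $o(|\G_z|)$ heavy or spoiled gates.
Thus the children's pools have sizes $g_1,g_2$ with
$g_1+g_2\le(1+o(1))|\G_z|$.

Put $p_i=M_i/(M_1+M_2)$. By concavity of the logarithm,
\[
 \sum_i p_i\ln(1+g_i)\le\ln(2+g_1+g_2)+\sum_i p_i\ln p_i
 \le\ln(1+|\G_z|)-\Omega(1).
\]
This saves $\Omega(b^2M/z)$ in $\Phi$. In the first case of~\eqref{eq:light} we
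have $zw_z\le b^2M/z$, and this saving suffices. In the second case each light
gate has weight at most $w_z/K=o(M)$. So the light gates inherited by both
children have total weight $o(w_z)$. Every other light gate $A$ contributes at
most
\[
 \varphi(|A|,0.9M)=\varphi(|A|,M)-|A|\ln(10/9)
\]
to the two children together. This saves a further $\Omega(zw_z)$. Summing over
the busy pools gives $\Omega(\Delta)$.
\end{proof}

\section{Separation with a hierarchy of cuts}
\label{sec:hierarchy}

Each cut of Lemma~\ref{lem:main} has a self-contained description. A cell deep
in the recursion may, however, be bounded by $\Theta(\log m)$ different cuts.
We work in phases to forget the old ones.

\subparagraph{Phases.}
Let $t=\lceil100\ln\lambda\rceil$. A phase starts with a cell $C_0$ that is a
face of the arrangement of at most $t$ cuts from Lemma~\ref{lem:main} and at
most four more sides. The first phase starts with $\Omega$. Such a cell is
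described by $\tO(Kh)$ bits. It is bounded by at most $\lambda^2$ sides, so its
boundary has $O(\lambda^4)$ edges. Let $M_0$ be its number of fragments.

We apply the update and Lemma~\ref{lem:main} recursively to depth $t$. Whenever
a cell has fewer than $\lambda^{13}$ fragments, we finish it with
Lemma~\ref{lem:small} instead. Each cell that remains at depth $t$ is split
into its connected components, at price zero. A component \emph{touches} an
edge of $\partial C_0$ if its boundary shares a segment with that edge. It is a
face of the arrangement of its $t$ cuts and the edges it touches. If it touches
at most two edges, it starts a new phase.

The other components are \emph{exceptional}. The bipartite graph of touchings
is planar, so the whole phase has only $O(\lambda^4)$ exceptional components.
We split each of them into trapezoids along the $O(\lambda^4)$ walls of its
vertical decomposition, and each trapezoid starts a new phase. These splits
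have total price
\begin{equation}
\label{eq:exceptional}
 O(\lambda^8)\cdot0.9^t\,M_0\le M_0/\lambda^2 .
\end{equation}

To make the hierarchy binary, we peel off components and trapezoids one at a
time, in a canonical order. Every cell is then determined by the starting cell
of its phase, $O(\log\lambda)$ cuts, and $O(1)$ indices. So it is described by
$\tO(Kh)$ bits. We let $\F$ be the set of all cells that the decoder outputs on
strings of this length. Then $\F$ does not depend on $S$, and
$|\F|=N^{\tO(\sqrt{\log N}/\eps)}$.

\subparagraph{The total price.}
Let $P$ be the total price of the splits other than those of
Lemma~\ref{lem:small}. Disjoint cells produced by these splits have at most
$m+P$ fragments together. No component or trapezoid has more fragments than its
parent. So each path from the root contains $O(\log m)=O(h)$ applications of
Lemma~\ref{lem:main}, and over all applications we have $\sum M=O(h(m+P))$.

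The potential $\Psi$ is non-negative and starts at $\tO(hm)$. Summing
Lemmas~\ref{lem:update}, \ref{lem:anysplit}, and~\ref{lem:main} over the
hierarchy gives $\sum\Delta=\tO(h(m+P))$. With the price bound of
Lemma~\ref{lem:main} and with~\eqref{eq:exceptional}, we obtain
\[
 P\le\Bigl(\tO\Bigl(\frac{h}{Kb}\Bigr)+O\Bigl(\frac{h}{\lambda^2}\Bigr)\Bigr)(m+P).
\]
Since $h/(Kb)\le\eps/\log^c\lambda$, a large enough $c$ gives $P\le\eps m$.

\subparagraph{The corners.}
Lemma~\ref{lem:main} is applied $O(hm/\lambda^{13})$ times. Each application
creates $O(\lambda^4)$ new vertices. The vertical decompositions of a phase
create $O(\lambda^8)$, and a phase that has any contains an application of the
lemma. This gives $O(\eps m)$ new vertices in total.

The cells passed to Lemma~\ref{lem:small} therefore have total size $O(m)$, and
each has size $\lambda^{O(1)}$. That lemma adds $O(\eps m)$ to the price and to
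the number of vertices. The boundaries of all leaves form a plane graph on
these vertices and the corners of $\Omega$. A vertex of degree $d$ is a corner
of at most $d$ leaves. We have proved the following.

\begin{theorem}
\label{thm:partition}
Given $N$ lines and $\eps>0$, a family $\F$ of cells with the following
property can be constructed in $N^{\tO(\sqrt{\log N}/\eps)}$ time. For every
admissible set $S$ of $m$ segments there is a binary hierarchy of splits of
$\Omega$, with all cells in $\F$, such that:
\begin{enumerate}
\item[(i)] every leaf has fewer than $r=\tO(1/\eps^2)$ fragments;
\item[(ii)] all but $O(\eps m)$ segments of $S$ are contained in a leaf, and
the others form $O(\eps m)$ fragments in the leaves;
\item[(iii)] the leaves have $O(\eps m+1)$ corners in total.
\end{enumerate}
\end{theorem}

\section{Separation with a polygon}
\label{sec:polygon}

We return to the red and blue points. They avoid all sides, so each lies in
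exactly one leaf of any hierarchy. Let $\W^*$ be a simple polygon of minimum
loss among those with at most $m$ edges, all on lines of $\LL$. We may assume
that $m\le N^2$. We try all polygons with at most $r$ edges in
$n^{O(1)}N^{O(r)}$ time, so assume also that $\W^*$ has more than $r$ edges.

\subparagraph{Local solutions.}
A \emph{local solution} for a cell $C$ consists of a set $E$ of fewer than $r$
disjoint open segments in $C$, and a red-blue coloring of the faces into which
their closures divide $C$. We require that:
\begin{itemize}
\item each segment lies on a line of $\LL$ and has its endpoint abscissas in $X$;
\item each endpoint inside $C$ is shared by exactly two segments, and no closed
polygon formed by the segments lies inside $C$;
\item the two sides of each segment have different colors.
\end{itemize}
Its loss is the total penalty of the points in faces of the wrong color. Let
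$u$ be the number of corners of $C$ plus the number of segments of $E$ with an
endpoint on $\partial C$. The \emph{charge} of the local solution is
$|E|+\alpha u$, where $\alpha$ is the constant in the next lemma.

\begin{lemma}
\label{lem:assemble}
For a suitable constant $\alpha$, local solutions for the leaves of a hierarchy
can be combined, in polynomial time, into a simple polygon. Its loss is their
total loss, and its number of edges is at most their total charge.
\end{lemma}

\begin{proof}
Let $\bar u$ be the sum of $u$ over the leaves, and consider the closure of the
union of the blue faces. Its boundary consists of the segments of the local
solutions and of parts of leaf boundaries. By planarity, the latter form
$O(\bar u)$ edges. The boundary vertices of degree more than two lie on leaf
boundaries and have total degree $O(\bar u)$. We remove a tiny square around
each of them from the region, which adds $O(\bar u)$ edges.

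The boundary is now a union of disjoint simple closed curves. There are
$O(\bar u)$ of them, because no local solution contains a closed curve. While
there are at least two curves, some face contains a segment that joins two
different curves and avoids the input points. We exchange the colors in a thin
strip along this segment. This merges the two curves and adds four edges. None
of these changes affects an input point. If the region is empty, we output a
tiny triangle without input points.
\end{proof}

\subparagraph{Algorithm.}
For each $C\in\F$, in order of increasing area, and each $j=O(m)$, we compute
the minimum loss achievable in $C$ with total charge at most $j$. There are two
options. The first is a single local solution. There are $N^{O(r)}$ choices for
$E$. Given $E$, the coloring of each component of $C$ is determined up to a
swap, and the components are optimized independently. The second option is to
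split $C$ into two cells of $\F$ and divide the charge between them. The table
takes $n^{O(1)}|\F|^{O(1)}N^{O(r)}$ time to fill.

The edges of $\W^*$ form an admissible set. Take the hierarchy of
Theorem~\ref{thm:partition} for it. In each leaf, the fragments and the colors
given by $\W^*$ form a local solution. No leaf contains the whole boundary of
$\W^*$, since it has more than $r$ edges. These local solutions have the same
total loss as $\W^*$, and total charge $(1+O(\eps))m$. So the table entry for
$\Omega$ at this charge has loss at most that of $\W^*$. We apply
Lemma~\ref{lem:assemble} to it and rescale $\eps$. This proves our main result.

\begin{theorem}
\label{thm:polygon}
Given $n$ red and blue points with penalties, $N$ lines that avoid them, an
integer $m$, and $\eps>0$, we can compute in
$n^{O(1)}N^{\tO(\sqrt{\log N}/\eps^2)}$ time a simple polygon with at most
$(1+\eps)m$ edges whose loss is at most that of every simple polygon with at
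most $m$ edges on the given lines.
\end{theorem}

By trying all $m$, we obtain a polygon with at most $k$ outliers and at most
$1+\eps$ times as many edges as the smallest such polygon on the given lines.
The case $k=0$ is perfect separation.

\subsection{Independent sets of segments}
\label{sec:mis}

Given $n$ segments, let $\LL$ consist of their supporting lines and one more
line through each endpoint. Every set of pairwise disjoint input segments is
then admissible. We run the same dynamic program, where a local solution is now
a set of fewer than $r$ disjoint input segments contained in the cell, and we
maximize the number of segments. By Theorem~\ref{thm:partition}(i) and (ii), we
lose an $O(\eps)$ fraction of an optimal solution.

Suppose next that the segments have weights and that no two are collinear. As
in~\cite{adamaszek}, scale the largest weight to $n/\eps$ and round all weights
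down to integers, losing an $\eps$ fraction of the optimum. Extend the segments
slightly, so that intersecting pairs cross properly and disjoint pairs stay
disjoint. Replace a segment of weight $a$ by $a$ disjoint, sufficiently close
translates. Copies of two different segments intersect exactly when the
originals do. We thus get an equivalent unweighted instance with $O(n^2/\eps)$
segments.

\begin{theorem}
\label{thm:mis}
A $(1-\eps)$-approximate maximum independent set of $n$ segments in the plane
can be computed in $n^{\tO(\sqrt{\log n}/\eps^2)}$ time. If no two segments are
collinear, the same holds for maximum weight independent set.
\end{theorem}

\section{Concluding Remarks}
\label{sec:conclusion}

We have shown how to match the loss of the best polygon of any size on a given
set of lines, using a $1+\eps$ factor more edges, in time whose exponent is
roughly $\sqrt{\log N}$. Theorem~\ref{thm:partition} does not refer to the
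objective function, so it may be useful for other problems whose solutions
consist of non-crossing segments.

The main open question is whether there is a polynomial-time approximation
scheme. Our square root comes from two requirements. The total price is small
only if $Kb$ exceeds $h$. A cut, on the other hand, uses about $K$ hints of $h$
bits and about $h$ sides of $b$ bits. A smaller exponent would seem to require
describing hints relative to other hints.

A second question is whether one can dispense with the candidate lines and
compete with polygons that have arbitrary real coordinates. Our argument needs
finite lists, and we do not know whether a polynomial number of lines always
supports a nearly optimal polygon.

\end{document}
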